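\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Eel{E_{\mathrm{el}}}
\newcommand\ATB{\mathcal A_{TB}}
\newcommand\ALR{\mathcal A_{LR}^\alpha}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\dist{\operatorname{dist}}
\newcommand\weak{\rightharpoonup}
\begin{document}

\begin{center}
{\LARGE The optimal microstructure for twinning\\[1mm] with variable volume fraction}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}{0.9\textwidth}
Conti, Kohn and Misiats modelled the bending of a slab made of two martensite variants by a three-dimensional, geometrically linear elastic energy plus $\eps$ times a surface energy. They found the minimum up to constant factors. We find the constant. For an imposed bending $\alpha\in[-1,1]$ the minimum is asymptotic to $4(36\alpha^2(1+\alpha^2))^{1/3}\eps^{2/3}$, throughout the twinning regime $\eps\ll\alpha^2$. For fixed $\alpha\ne0$, every almost minimizer is locally close to a periodic zigzag with an explicit period. Under load control the slab jumps from no bending to maximal bending at a load asymptotic to $3^{5/3}\eps^{2/3}$. The main step is the exact solution of a scalar problem, by a calibration built from the distance to the cone of monotone functions.
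\end{minipage}
\end{center}

\section{Introduction}

A bent crystal with two martensite variants can avoid most of its elastic energy by forming fine twins, with one variant dominant near the top face and the other near the bottom. Motivated by experiments on InTl \cite{CRW}, Conti, Kohn and Misiats \cite{CKM} studied this effect by minimizing elastic plus surface energy. They proved that the minimum is of order $\eps^{2/3}$, where $\eps$ is the surface energy coefficient, and that a zigzag arrangement of interfaces achieves this order. A scaling law does not distinguish the zigzag from other patterns of comparable energy, and they did not expect their construction to be optimal. We show that it is optimal to leading order, once its period is chosen correctly. More precisely:

\begin{enumerate}
\item[(a)] We compute the exact prefactor for each of the three boundary conditions of \cite{CKM}, with no ansatz on the deformation. For the boundary condition that leaves the volume fraction undetermined, we also compute the $\Gamma$-limit at order $\eps^{2/3}$.
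\item[(b)] We prove that the critical load suggested in \cite{CKM} exists, and we compute it. No intermediate amount of bending is ever selected.
\item[(c)] We prove that almost minimizers are, near most points, close to a periodic zigzag whose interfaces cross the whole thickness.
\end{enumerate}

The difficulty is that the best twin spacing depends on the local volume fraction, and hence on the height in the slab. If the slab is maximally bent, the best spacing at the midplane is $4^{1/3}$ times that at the faces. One therefore expects twins to be added as the faces are approached, and we must show that no way of adding them pays off.

Our results are asymptotic. We give no rate of convergence for the lower bounds, and we do not describe the exact minimizers at fixed $\eps$. Like \cite{CKM}, we work on a cube and in geometrically linear elasticity.

Section \ref{sec:start} recalls the model, states the results and discusses earlier work. Section \ref{sec:upper} contains the upper bounds. Section \ref{sec:lower} contains the lower bounds and the identification of the pattern.

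\section{Getting started}\label{sec:start}

\subsection{Problem set up}

\noindent{\sc The energy.} Let $\Omega=(-1,1)^3$, $Q=(-1,1)^2$ and $x'=(x_2,x_3)$. For $u\in W^{1,2}(\Omega;\R^3)$ write $e_{ij}=\frac12(\partial_iu_j+\partial_ju_i)$. The two variants correspond to $e_{23}=\pm1$. If $|e_{23}|=1$ a.e., set
\[
\Eel[u]=\int_\Omega\big(e_{11}^2+e_{22}^2+e_{33}^2+2e_{12}^2+2e_{13}^2\big)\,dx,\qquad
E_\eps[u]=\Eel[u]+\eps|De_{23}|(\Omega).
\]
Otherwise both are $+\infty$. Macroscopic bending is described by multiples of
\[
u^*(x)=(-x_2x_3,\;x_1x_3,\;x_1x_2),
\]
whose only nonzero strain is $e_{23}=e_{32}=x_1$.
\medskip

\noindent{\sc The boundary conditions.} For $\alpha\in[-1,1]$, the two Dirichlet classes of \cite{CKM} are
\begin{align*}
\ATB&=\{u:\ u_2(\pm1,x')=\pm x_3,\ u_3(\pm1,x')=\pm x_2\},\\
\ALR&=\{u:\ u_3(x_1,x_2,\pm1)=\alpha x_1x_2\}.
\end{align*}
In the Neumann problem one minimizes $E_\eps[u]-\gamma M'(u)$ over all $u$, where
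\[
M'(u)=\int_{(-1,1)^2}x_2\big(u_1(x_1,x_2,1)-u_1(x_1,x_2,-1)\big)\,dx_1dx_2=\int_\Omega x_2\,\partial_3u_1\,dx .
\]
We measure the bending of $u$ by $\beta_u:=-\frac38M'(u)$, so that $\beta_{\alpha u^*}=\alpha$.
\medskip

\noindent{\sc The zigzag.} For $t\in[-1,1]$ let $\theta=(1+t)/2$ and $\eta=(1-t)/2$. Define
\[
Z(t,y)=\begin{cases}1&\text{if }\dist(y,\mathbb Z)<\theta/2,\\-1&\text{otherwise,}\end{cases}
\qquad V(t,y)=\int_0^y(Z(t,s)-t)\,ds .
\]
Both functions are $1$-periodic in $y$, and $Z(t,\cdot)$ has mean $t$. We shall meet laminates in which the local mean of $e_{23}$ is $\beta x_1+m$, with $|\beta|+|m|\le1$. Their optimal energy density (in units of $\eps^{2/3}$) and, for $\beta\neq0$, their optimal period will be
\begin{equation}\label{kp}
k(\beta,m)=\Big(\frac92\beta^2(1+\beta^2+3m^2)\Big)^{1/3},\qquad
p_\eps(\beta,m)=\Big(\frac{48\,\eps}{\beta^2(1+\beta^2+3m^2)}\Big)^{1/3}.
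\end{equation}
Note that $k\eps^{2/3}=6\eps/p_\eps$. Finally, let
\[
K(\beta)=8k(\beta,0)=4\big(36\beta^2(1+\beta^2)\big)^{1/3}.
\]

\subsection{Main results}

Theorems 2.2 and 2.3 of \cite{CKM} state that the two Dirichlet minima are comparable to $\eps^{2/3}$ and to $\min\{\alpha^2,|\alpha|^{2/3}\eps^{2/3}\}$ respectively. Our first result gives the constants.

\begin{thm}\label{thm:dir}
(i) $\displaystyle\lim_{\eps\to0}\eps^{-2/3}\inf_{\ATB}E_\eps=K(1)=8\cdot3^{2/3}$.

(ii) Uniformly in $0<|\alpha|\le1$,
\[
\inf_{\ALR}E_\eps=(1+o(1))\,K(\alpha)\,\eps^{2/3}\qquad\text{as }\eps/\alpha^2\to0 .
\]
\end{thm}
\begin{proof}
The upper bounds are in Proposition \ref{prop:ub}(i). For the lower bounds, it suffices to consider sequences along which $\alpha$ converges; in (i) put $\alpha=1$. If the limit is not zero, use Lemma \ref{lem:rig}, Proposition \ref{prop:lb} and $k(\beta,m)\ge k(\beta,0)$. If it is zero, use Proposition \ref{prop:small}.
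\end{proof}

For $|\alpha|<1$, the relaxed problem in $\ALR$ determines the volume fraction only up to a function of $x_3$ \cite[Proposition 2.1]{CKM}. The $\Gamma$-limit at order $\eps^{2/3}$ removes this degeneracy, since it is minimized only by $m=0$.

\begin{thm}\label{thm:gamma}
Fix $0<|\alpha|\le1$ and let $\eps_j\to0$. If $u_j\in\ALR$ and $E_{\eps_j}[u_j]\le C\eps_j^{2/3}$, then along a subsequence $e_{23}(u_j)\weak\alpha x_1+m(x_3)$ in $L^2(\Omega)$, with $|m|\le1-|\alpha|$. Along any such subsequence,
\[
\liminf_j\eps_j^{-2/3}E_{\eps_j}[u_j]\ge4\int_{-1}^1k(\alpha,m(x_3))\,dx_3 .
\]
Conversely, every measurable $m$ with $|m|\le1-|\alpha|$ arises from a sequence in $\ALR$ whose rescaled energies converge to the right-hand side.
\end{thm}
\begin{proof}
Combine Lemma \ref{lem:rig}, Proposition \ref{prop:lb} and Proposition \ref{prop:ub}(ii).
\end{proof}

We turn to the Neumann problem. By an almost minimizer we mean a family $u_\eps$ that attains the infimum up to $o(\eps^{2/3})$.

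\begin{thm}\label{thm:neu}
Let $\gamma=g\eps^{2/3}$ with $g\in\R$ fixed, and let $g_c=3^{5/3}$. Then
\[
\lim_{\eps\to0}\eps^{-2/3}\inf_u\big(E_\eps[u]-\gamma M'(u)\big)=\tfrac83\min\{0,\;g_c-|g|\}.
\]
For almost minimizers, $\beta_{u_\eps}\to0$ if $|g|<g_c$, and $\beta_{u_\eps}\to-\operatorname{sign}g$ if $|g|>g_c$. If $|g|=g_c$, these two values are the only possible limit points.
\end{thm}

The proof is in Section \ref{ss:neu}. It depends on the precise form of $K$: the ratio $K(\beta)/\beta$ is a multiple of $(\beta+1/\beta)^{1/3}$, whose minimum is exactly at $\beta=1$.

The last result identifies the microstructure. It applies to almost minimizers in $\ATB$, in $\ALR$ with fixed $\alpha\ne0$, and in the Neumann problem with $|g|>g_c$.

\begin{thm}\label{thm:pattern}
Suppose that $\eps_j\to0$, $\beta_{u_j}\to\beta\neq0$ and $\eps_j^{-2/3}E_{\eps_j}[u_j]\to K(\beta)$. Let $\chi_j=e_{23}(u_j)$ and $p_j=p_{\eps_j}(\beta,0)$. Then, for every $R>0$ and every open $A\Subset Q$,
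\begin{equation}\label{pattern}
\int_A\ \min_{i\in\{2,3\},\ \phi\in\R}\ \int_{(-1,1)\times(-R,R)^2}\big|\chi_j(x_1,z+p_j\zeta)-Z(\beta x_1,\zeta_i-\phi)\big|\,dx_1d\zeta\ dz\longrightarrow0,
\end{equation}
where $\zeta=(\zeta_2,\zeta_3)$. If $u_j\in\mathcal A_{LR}^\beta$, the same holds with $i=3$ only.
\end{thm}

The proof is in Section \ref{ss:pattern}.

\subsection{Related work}

The model and the zigzag construction are due to \cite{CKM}. So is the use of Korn's inequality on slices, on which our Lemma \ref{lem:rig} is based. A geometrically nonlinear problem in two dimensions is treated in \cite{CKM2}.

Scalar models of twinning with variable volume fraction go back to Kohn and Otto \cite{KO}. Kohn, M\"uller and Misiats have announced a study of such a model (see \cite{CKM}), concerning the scaling law of zigzag patterns and local properties of minimizers. We have not seen that manuscript.

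The exponent $2/3$ is familiar from the work of Kohn and M\"uller \cite{KM} on twins near an austenite interface, where branching lowers the energy. For recent scaling laws for two variants in general domains, see \cite{CM}. Exact constants and periodicity are known for one-dimensional problems \cite{Mu,AM}, and for a regime of the Kohn--M\"uller model in which minimizers are one-dimensional \cite{GM}. The optimal pattern here is not one-dimensional, and our method is different. It combines two classical tools: the completion of a square used to prove Hardy inequalities, and the description of the projection onto monotone functions used in isotonic regression \cite{BBBB,NS}.

\section{Upper bounds}\label{sec:upper}

We use the symmetric construction of \cite[Section 3]{CKM} and optimize its period.

\begin{prop}\label{prop:ub}
Let $0<|\alpha|\le1$.

(i) If $\eps\le\alpha^2$, there is $u\in\ALR$ with $\beta_u=\alpha$ and
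\[
E_\eps[u]\le\big(1+C(\eps/\alpha^2)^{1/3}\big)K(\alpha)\eps^{2/3}.
\]
For $\alpha=1$ it also belongs to $\ATB$.

(ii) If $m$ is measurable and $|m|\le1-|\alpha|$, there are $u_\eps\in\ALR$ with $e_{23}(u_\eps)\weak\alpha x_1+m(x_3)$ and $\eps^{-2/3}E_\eps[u_\eps]\to4\int_{-1}^1k(\alpha,m)\,dx_3$.
\end{prop}

\begin{proof}
We have $V=(1-t)y$ for $|y|<\theta/2$, and $V=-(1+t)(y-\frac12)$ for $|y-\frac12|<\eta/2$. Hence
\[
12\int_0^1V_t^2\,dy=\theta^3+\eta^3=\frac{1+3t^2}4 .
\]
For constant $m$ and $p=p_\eps(\alpha,m)$, let
\[
u=\alpha u^*+\big(0,\ 2mx_3+2pV(m+\alpha x_1,x_3/p),\ 0\big).
\]
Then $e_{23}=Z(m+\alpha x_1,x_3/p)$ and $e_{12}=\alpha pV_t$, and the remaining strains vanish. One period in $x_3$ has elastic energy $\frac16\alpha^2(1+\alpha^2+3m^2)p^3=8\eps$. Its surface energy is $16\eps(1+\alpha^2p^2/16)^{1/2}$. Taking $m=0$ and at most $2/p+1$ periods proves (i); note that $V(\pm1,\cdot)=0$.

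For (ii), by a diagonal argument we may assume that $m$ is continuous. Starting at $x_3=-1$, stack single periods of this construction, each with $m$ frozen at its starting point. Since $V(t,0)=V(t,1)=0$, they fit together after adding constants to $u_2$, and no extra interface appears. A period of length $p$ costs $24\eps(1+o(1))=4pk(\alpha,m)\eps^{2/3}(1+o(1))$. The claim follows by Riemann sums.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Section \ref{ss:scalar} solves a scalar problem and is the core of the paper. Section \ref{ss:stab} shows that the resulting inequality is stable. Section \ref{ss:slice} reduces the elastic problem to the scalar one by slicing along diagonal planes. Sections \ref{ss:dir}--\ref{ss:pattern} draw the conclusions. Unlabelled norms are $L^2$ norms.

\subsection{The scalar problem}\label{ss:scalar}

Let $J=(t_-,t_+)\subseteq(-1,1)$ and $I=(0,L)$. Set
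\[
q(t)=\theta^3+\eta^3=\frac{1+3t^2}{4},\qquad \kappa=\frac1{|J|}\int_Jq\,dt=\frac{1+t_-^2+t_-t_++t_+^2}4 .
\]
A \emph{pair} $(w,\chi)$ consists of a function $w$ with $w,w_t\in L^2(J\times I)$ and a measurable $\chi:J\times I\to\{\pm1\}$, such that the number $N(t)$ of jumps of $\chi(t,\cdot)$ is integrable. With $\hat w(t,y)=\int_0^y(\chi(t,s)-t)\,ds$, its \emph{energy} and \emph{mismatch} are
\[
\cE=\int_J\Big(12\int_Iw_t^2\,dy+\kappa N\Big)dt,\qquad
\cM=\int_J\min_{c\in\R}\|w(t,\cdot)-\hat w(t,\cdot)-c\|^2\,dt .
\]
The pair is \emph{exact} if $\cM=0$, that is, if $w_y=\chi-t$. The zigzag $(V,Z)$ is exact, and it has energy $3\kappa|J|$ per period.

We call the maximal intervals on which $\chi(t,\cdot)$ is constant the positive and negative \emph{twins} at height $t$. There are at most $N/2+1$ of each sign. For an exact pair and a.e.\ $t$,
\begin{equation}\label{slope}
w_t(t,\cdot)\ \text{ is affine with slope $-1$ on each twin.}
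\end{equation}
To see this, take a rational interval $I'$ and $\varphi\in L^2(I')$ with mean zero. The $W^{1,2}$ function $t\mapsto\int_{I'}(w+ty\mp y)\varphi\,dy$ vanishes whenever $\chi(t,\cdot)=\pm1$ on $I'$. Its derivative $\int_{I'}(w_t+y)\varphi\,dy$ therefore vanishes for almost every such $t$. Countably many choices of $I'$ and $\varphi$ give \eqref{slope}.

Consider a twin of length $\ell$, on which $w_t$ has mean $\omega$. Let $\bar\ell=\theta$ if the twin is positive and $\bar\ell=\eta$ if it is negative. On this twin define the \emph{excess}
\[
\xi=\ell^{-1}(\ell-\bar\ell)^2(\ell+2\bar\ell)+12\omega^2\ge0 .
\]

\begin{prop}\label{prop:scalar}
There are a universal constant $C$ and a bounded function $\Lambda:J\to\R$, depending only on $J$, such that every exact pair satisfies
\begin{equation}\label{scalar}
\cE\ge3\kappa|J|L+\frac13\int_J\!\int_I\xi+\int_J\!\int_I\Lambda(t)(\chi-t)-C(1+\cE)^{1/3}.
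\end{equation}
\end{prop}

The term containing $\Lambda$ is a Lagrange multiplier for the volume fraction. It will average to zero in our applications.

\begin{proof}
\emph{Step 1: An elementary bound.} By \eqref{slope}, on each twin
\[
12\int w_t^2\,dy=\ell^3+12\ell\omega^2=\ell\xi+3\bar\ell^2\ell-2\bar\ell^3 .
\]
Write $Y(t)=\int_I(\chi-t)\,dy$. The positive twins have total length $\theta L+Y/2$, and the negative ones $\eta L-Y/2$. Summing over the twins gives
\begin{equation}\label{plain}
12\int_Iw_t^2\,dy\ge\int_I\xi\,dy+q\,(3L-N)+\tfrac32tY-2 .
\end{equation}
Our task is to replace the coefficient $q(t)$ by its mean $\kappa$.

Let $t_*=-(t_-+t_+)$, and let $t_0$ be the point of $\bar J$ closest to $t_*$. We prove \eqref{scalar} separately for the contributions of $(t_0,t_+)$ and of $(t_-,t_0)$. The symmetry $(w,\chi)(t,y)\mapsto(-w,-\chi)(-t,y)$ replaces $J$ by $-J$ and exchanges the two cases. So we consider only $(t_0,t_+)$, and we may assume that it is not empty. Then $t_0=\max\{t_-,t_*\}$.

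\emph{Step 2: The weight.} On $(t_0,t_+)$ define
\[
T=t_+-t,\qquad \mu=\frac T{2-T},\qquad G=\frac32\,\frac{(t-t_-)(t-t_*)(2-T)}{(1+t)^3},\qquad\lambda=\frac GT .
\]
The three factors in the numerator of $G$ are positive, and their sum is $3t+2$. In particular $2-T\ge1+t\ge1/3$, so $\mu$, $G$ and $G'$ are bounded by a universal constant. The inequalities between the arithmetic, geometric and harmonic means give
\[
G\le\frac32\Big(\frac{3t+2}{3t+3}\Big)^3\le\frac32\Big(\frac56\Big)^3<1,\qquad
\frac{G'}G\ge\frac9{3t+2}-\frac3{1+t}>0 .
\]
Consequently
\begin{equation}\label{B}
B:=T^2(\lambda'-\lambda^2)=G'T+G-G^2\ge0 .
\end{equation}
The weight is chosen so that, with $H=2\mu\theta^3$,
\begin{equation}\label{GH}
GH=\tfrac38(t-t_-)(t-t_*)(t_+-t),\qquad (GH)'=\tfrac32(\kappa-q).
\end{equation}

\emph{Step 3: Projection onto monotone functions.} Let $f=w-(1-t_+)y$. Then $f_y=T$ on positive twins and $f_y=T-2$ on negative twins. Let $\Pi$ be the projection in $L^2(I)$ onto the closed convex cone of nonincreasing functions, and set
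\[
r(t,\cdot)=f(t,\cdot)-\Pi f(t,\cdot),\qquad D(t)=12\|r(t,\cdot)\|^2 .
\]
The squared distance to a closed convex set is a $C^1$ function. Hence $D$ is absolutely continuous, with $D'=24\int_Irw_t\,dy$. Since $f_y\le T$, the trace $f(t_+,\cdot)$ is nonincreasing. Therefore
\begin{equation}\label{rbound}
\|r(t,\cdot)\|^2\le\|f(t,\cdot)-f(t_+,\cdot)\|^2\le T\int_t^{t_+}\|w_t\|^2 .
\end{equation}
It follows that $\lambda D\to0$ as $t\to t_+$. Also $\lambda D=0$ at $t_0$.

The function $\Pi f$ is the derivative of the least concave majorant of $\int_0^yf$ (see \cite{BBBB,NS}). As $f(t,\cdot)$ is Lipschitz, $\Pi f$ is continuous, equal to $f$ on the contact set in $I$, and locally constant off that set. Thus it is Lipschitz and $(\Pi f)_y\in\{0,f_y\}$ a.e. Since $(\Pi f)_y\le0$, we obtain
\begin{equation}\label{ry}
r_y=T\ \text{ on positive twins},\qquad r_y\in\{T-2,\,0\}\ \text{ a.e.\ on negative twins}.
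\end{equation}

\emph{Step 4: Completing the square.} By \eqref{B},
\begin{equation}\label{square}
12\int_Iw_t^2\,dy+(\lambda D)'=12\int_I\Big((w_t+\lambda r)^2+\frac B{T^2}r^2\Big)dy .
\end{equation}
We estimate the right-hand side on each twin. On a positive twin of length $a$, the functions $w_t+\lambda r$ and $r$ are affine, with slopes $G-1$ and $T$. Its contribution is therefore at least
\[
\Psi_+(a)=\big((1-G)^2+B\big)a^3 .
\]

On a negative twin, let $b$ and $c$ be the measures of the sets where $r_y=T-2$ and $r_y=0$ respectively. On these two sets the decreasing Lipschitz function $\varphi=w_t+\lambda r$ has slopes $-S$ and $-1$, where $S=1+G/\mu\ge1$. We use the fact that $12\int_Fs^2\,ds\ge|F|^3$ for every measurable $F\subset\R$. Changing variables to $s=\varphi(y)$ on the twin gives
\[
12\int\varphi^2=\frac{12}S\int\varphi^2|\varphi_y|+12\Big(1-\frac1S\Big)\int_{\{r_y=0\}}\varphi^2|\varphi_y|
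\ge\frac{(c+Sb)^3}S+\Big(1-\frac1S\Big)c^3 .
\]
In the same way $12\int r^2\ge\frac{12}{2-T}\int r^2|r_y|\ge(2-T)^2b^3$. The contribution of this twin is therefore at least
\[
\Psi_-(b,c)=S^{-1}(c+Sb)^3+(1-S^{-1})c^3+B\mu^{-2}b^3 .
\]

\emph{Step 5: Summation.} For nonnegative arguments, $\Psi_\pm$ are convex and homogeneous of degree three. We bound them from below by their tangent planes at
\[
\bar a=\theta,\qquad\bar b=\mu\theta,\qquad\bar c=\eta-\mu\theta=\frac{1-t_+}{2-T}\ge0 .
\]
By homogeneity, the constant terms of these planes are $-2\Psi_+(\bar a)$ and $-2\Psi_-(\bar b,\bar c)$. Their gradients are bounded by a universal constant, because $\bar c+S\bar b=\eta+G\theta$ and $\bar b/\mu=\theta$. By \eqref{ry}, the sums over all twins are
\[
\sum a=\bar aL+\frac Y2,\qquad \sum b=\mu\sum a-\frac1{2-T}\int_Ir_y\,dy,\qquad\sum c=L-\sum a-\sum b .
\]
Moreover $|r_y|\le2$ implies $|\int_Ir_y|^3\le12\int_Ir^2|r_y|\le24\|r\|^2$, and this is at most $C\cE$ by \eqref{rbound}. We conclude from \eqref{square} that
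\begin{equation}\label{cal}
12\int_Iw_t^2\,dy+(\lambda D)'\ge\tilde q\,(3L-N)+\tilde\Lambda Y-C(1+\cE)^{1/3},
\end{equation}
where $\tilde q=\Psi_+(\bar a)+\Psi_-(\bar b,\bar c)$, and $\tilde\Lambda(t)$ is bounded and does not depend on the pair.

Inserting the definitions of $B$ and $S$ gives
\[
\Psi_+(\bar a)=(1-G+G'T)\theta^3,\qquad
\Psi_-(\bar b,\bar c)=\eta^3+G\mu\theta^2(3-2\theta-\mu\theta)+G'T\mu\theta^3 .
\]
We have $T(1+\mu)=2\mu$ and $\mu'=-\frac12(1+\mu)^2$, so $H'=3\mu\theta^2-(1+\mu)^2\theta^3$. With \eqref{GH} this yields
\[
\tilde q=q+G'H+GH'=q+\tfrac32(\kappa-q),\qquad\text{that is,}\qquad\tfrac13q+\tfrac23\tilde q=\kappa .
\]
Add $\frac13$ of \eqref{plain} to $\frac23$ of \eqref{cal}, and integrate over $(t_0,t_+)$. By Step 3 the term $(\lambda D)'$ integrates to zero, and the proof is complete.
\end{proof}

\subsection{Stability of the scalar inequality}\label{ss:stab}

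For $\rho\ge1$, we measure the distance to the zigzag on a window of length $\rho$ by
\[
d_\rho(\chi)=\min_{\phi\in\R}\int_J\int_0^\rho|\chi(t,y)-Z(t,y-\phi)|\,dy\,dt\le4\rho .
\]

\begin{lem}\label{lem:window}
Given $J$, $\rho\ge1$ and $\delta>0$, there is $\tau>0$ with the following property. If an exact pair is defined for $y$ in an interval containing $(-1,\rho+1)$, and $\int_J\int_{-1}^{\rho+1}\xi\le\tau$, then $d_\rho(\chi)\le\delta$.
\end{lem}
\begin{proof}
Consider exact pairs $(w^n,\chi^n)$ for which this integral tends to zero. By \eqref{slope}, $|w^n_t|^2\le C(1+\xi^n)$. After subtracting constants and taking a subsequence, $w^n\weak w$ in $W^{1,2}(J\times(0,\rho))$. We may also assume, for a.e.\ $t$, that $w^n(t,\cdot)\to w(t,\cdot)$ uniformly and that $\int_{-1}^{\rho+1}\xi^n(t,y)\,dy\to0$.

Fix such a $t$. A twin of length $\ell$ that meets $(0,\rho)$ covers a length of at least $\min\{\ell,1\}$ in $(-1,\rho+1)$. Hence $\ell-\bar\ell\to0$ and $\omega\to0$, uniformly over these twins. It follows that
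\[
\chi^n(t,\cdot)\to Z(t,\cdot-\phi(t)),\qquad w^n_t(t,\cdot)\to V_t(t,\cdot-\phi(t))\qquad\text{in }L^2(0,\rho),
\]
where $\phi(t)$ is determined modulo $1$ by $w(t,\cdot)$. Thus $w_y=V_y(t,y-\phi(t))$ and $w_t=V_t(t,y-\phi(t))$.

Let $F(t)=\int_0^1we^{-2\pi iy}\,dy$, and let $F_0(t)=\sin(\pi\theta)/(i\pi^2)\neq0$ be the corresponding coefficient of $V$. The last two identities give $F=e^{-2\pi i\phi}F_0$ and $F'=e^{-2\pi i\phi}F_0'$. So $(F/F_0)'=0$, and $\phi$ is constant modulo $1$. Therefore $d_\rho(\chi^n)\to0$ along the subsequence, which proves the lemma.
\end{proof}

We can now drop the assumption that the pair is exact.

\begin{prop}\label{prop:robust}
Given $J$, $\rho\ge1$ and $\delta>0$, there are constants $c_0\in(0,1]$ and $C_0$ with the following property. For each $L\ge\rho+2$ there is $C_L$ such that every pair satisfies
\begin{equation}\label{robust}
\cE+C_L\cM\ge3\kappa|J|L+\int_J\!\int_I\Lambda(t)(\chi-t)+c_0\Big(\int_0^{L-\rho}d_\rho\big(\chi(\cdot,a+\cdot)\big)\,da-\delta L\Big)-C_0L^{1/3}.
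\end{equation}
\end{prop}
\begin{proof}
Call the right-hand side $\mathcal F(\chi)$. It is continuous in $L^1$, and it is at most $C_1L$ with $C_1$ independent of $L$, $c_0$ and $C_0\geq0$. For an exact pair, Lemma \ref{lem:window} gives
\[
\int_0^{L-\rho}d_\rho\big(\chi(\cdot,a+\cdot)\big)\,da\le\delta L+8\rho+\frac{4\rho(\rho+2)}\tau\int_J\!\int_I\xi .
\]
By Proposition \ref{prop:scalar} we can therefore choose $c_0$ and $C_0$ so that $\cE\ge\mathcal F+1$ for all exact pairs with $\cE\le C_1L$.

Fix $L$ and suppose that no $C_L$ works. Then there are pairs $(w^n,\chi^n)$ with $\cE^n+n\cM^n<\mathcal F(\chi^n)\le C_1L$. Subtract the means in $y$ from $w^n$ and $\hat w^n$. This does not increase $\cE^n$, and afterwards $\|w^n-\hat w^n\|\to0$. The derivatives $w^n_t$ are bounded in $L^2$, and the functions $\hat w^n$ are bounded and $2$-Lipschitz in $y$. By the Riesz--Kolmogorov theorem, subsequences of $w^n$ and $\hat w^n$ converge in $L^2$ to a common limit $w\in W^{1,2}$. We may assume that $\hat w^n(t,\cdot)\to w(t,\cdot)$ uniformly for a.e.\ $t$.

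By Fatou's lemma, $\liminf_nN^n(t)<\infty$ for a.e.\ $t$. Compactness in $BV(I)$ then shows that $\chi:=w_y+t$ takes the values $\pm1$, and that $N(t)\le\liminf_nN^n(t)$. Since $\chi^n\weak\chi$ and $|\chi^n|=|\chi|=1$, the convergence of $\chi^n$ is strong. So $(w,\chi)$ is an exact pair with $\cE\le\mathcal F(\chi)\le C_1L$, a contradiction.
\end{proof}

\subsection{Reduction to the scalar problem}\label{ss:slice}

We first need a version of \cite[Proposition 4.5]{CKM} for gradients.

\begin{lem}\label{lem:rig}
Let $E=\Eel[u]<\infty$. There is an infinitesimal rigid motion $\mathsf a$ such that $v=u-\beta_uu^*-\mathsf a$ satisfies
\begin{equation}\label{rig}
\|\partial_iv_1\|+\|\partial_1v_i\|\le CE^{1/2},\qquad i=2,3 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $|\beta_u|\le C(1+E^{1/2})$.
\item[(ii)] $|\beta_u-\alpha|\le CE^{1/2}$ if $u\in\ALR$, and $|\beta_u-1|\le CE^{1/2}$ if $u\in\ATB$.
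\item[(iii)] If $\Eel[u_j]\to0$, then along a subsequence $\beta_{u_j}\to\beta$ and $e_{23}(u_j)\weak\beta x_1+m(x')$, with $|\beta|+|m|\le1$. If $u_j\in\ALR$, then $m$ depends only on $x_3$.
\end{enumerate}
\end{lem}
\begin{proof}
Korn's inequality on the slices $x_3=\text{const}$ and $x_2=\text{const}$ gives functions $s_2,s_3$ with
\[
\|\partial_2u_1-s_2(x_3)\|+\|\partial_3u_1-s_3(x_2)\|\le CE^{1/2}.
\]
Fix $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and let $b=\int s_3\varphi'$. For every $\psi\in W_0^{1,2}(-1,1)$,
\[
\int_\Omega\partial_2u_1\,\varphi(x_2)\psi'(x_3)\,dx=\int_\Omega\partial_3u_1\,\varphi'(x_2)\psi(x_3)\,dx .
\]
Hence $|\int(s_2+bx_3)\psi'|\le CE^{1/2}\|\psi'\|$, which means that $\|s_2+bx_3-a_2\|\le CE^{1/2}$ for some constant $a_2$. Likewise $\|s_3+b'x_2-a_3\|\le CE^{1/2}$ for some $b'$ and $a_3$. Inserting the latter in the definitions of $b$ and of $M'(u)$ gives $|b-b'|+|\beta_u-b'|\le CE^{1/2}$. Now \eqref{rig} holds with $\mathsf a=(a_2x_2+a_3x_3,-a_2x_1,-a_3x_1)$, since $\partial_1v_i=2e_{1i}-\partial_iv_1$.

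Statement (i) and the first part of (iii) follow from \eqref{rig}, from $|e_{23}|=1$ and from the distributional identity
\[
\partial_1e_{23}=\beta_u+\tfrac12(\partial_3\partial_1v_2+\partial_2\partial_1v_3).
\]
For (ii), we use $\partial_1u_3=\beta_ux_2-a_3+\partial_1v_3$. In $\ATB$, test this with $x_2$. In $\ALR$, test it with $(1-x_1^2)x_2$ and use the first of the two relations
\begin{equation}\label{LR}
\|u_3-\alpha x_1x_2\|\le2\|e_{33}\|,\qquad 2\partial_2e_{23}=\partial_3e_{22}+\partial_2^2(u_3-\alpha x_1x_2).
\end{equation}
Together, these relations also prove the last part of (iii).
\end{proof}

Let $\chi=e_{23}(u)$. The lower bounds will use only the following part of the energy. For open $A\subseteq Q$, let
\[
F_\eps[u;A]=2\int_{(-1,1)\times A}(e_{12}^2+e_{13}^2)\,dx+\eps|D\chi|\big((-1,1)\times A\big).
\]
Given $\beta>0$ and a constant $m$ with $\beta+|m|\le1$, let $J=(m-\beta,m+\beta)$ and $p=p_\eps(\beta,m)$. Then $4\kappa=1+\beta^2+3m^2$ and $\kappa\beta^2p^3=12\eps$. We restrict $\chi$ to the two diagonal planes through a point $z\in Q$:
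\[
\chi^{z,\pm}(t,y)=\chi\big(x_1,\ z+py(\pm1,1)\big),\qquad t=m+\beta x_1 .
\]

\begin{lem}\label{lem:slice}
Let $E_\eps[u]<\infty$, $L\ge1$ and $p\le1$. Let $A\Subset A'\subseteq Q$ be open, with $\dist(A,\partial A')>2Lp+p^{1/2}$. For a.e.\ $z\in A$ there are pairs $(w^{z,\pm},\chi^{z,\pm})$ on $J\times(0,L)$ whose energies and mismatches satisfy
\begin{align}
\frac12\sum_\pm\int_A\frac{\cE^{z,\pm}}{3\kappa|J|L}\,dz&\le\frac{F_\eps[u;A']}{2k(\beta,m)\eps^{2/3}},\label{sliceE}\\
\sum_\pm\int_A\cM^{z,\pm}\,dz&\le CL^3\beta\Big(\frac{\Eel[u]}p+|\beta_u-\beta|^2\Big).\label{sliceM}
\end{align}
\end{lem}
\begin{proof}
Let $E$ and $v$ be as in Lemma \ref{lem:rig}. For $i=2,3$, denote by $\langle\cdot\rangle_i$ the moving average in $x_i$ over an interval of half-length $p^{1/2}$, and put $h_i=\langle\partial_iv_1\rangle_i$. Norms in this proof are taken over $(-1,1)$ times the $2Lp$-neighbourhood of $A$. Since $h_i$ is a difference quotient of $v_1$, and $\partial_iv_i=e_{ii}$, we have
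\[
\|\partial_2h_i\|+\|\partial_3h_i\|\le Cp^{-1/2}E^{1/2},\qquad\|\langle v_i\rangle_i-v_i\|\le Cp^{1/2}E^{1/2}.
\]
Define
\[
U^\pm=\frac12\big(\langle v_2\rangle_2\pm\langle v_3\rangle_3\big)+\frac12\int_0^{x_1}(h_2\pm h_3)\,dx_1 .
\]
Then
\begin{equation}\label{d1U}
\partial_1U^\pm=\langle e_{12}\rangle_2\pm\langle e_{13}\rangle_3 .
\end{equation}
With $\partial_\pm=\partial_3\pm\partial_2$ we have $\frac12\partial_\pm(v_2\pm v_3)=\chi-\beta_ux_1\pm\frac12(e_{22}+e_{33})$. Therefore
\begin{equation}\label{dsU}
\partial_\pm U^\pm=\chi-\beta x_1+\partial_\pm r_0+r_1,\qquad\|r_0\|^2\le CpE,\quad\|r_1\|^2\le C\Big(\frac Ep+|\beta_u-\beta|^2\Big).
\end{equation}
Set $w^{z,\pm}(t,y)=p^{-1}U^\pm(x_1,z+py(\pm1,1))-my$. By \eqref{dsU}, the mismatch is at most $2\iint(p^{-2}r_0^2+L^2r_1^2)\,dy\,dt$, with $r_0$ and $r_1$ evaluated on the slice. Integrating in $z$ gives \eqref{sliceM}.

When we square \eqref{d1U} and average over the two signs, the mixed term cancels. By Jensen's inequality,
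\[
\frac12\sum_\pm\int_A\int_J\int_I12\,(w^{z,\pm}_t)^2\le\frac{12L}{\beta p^2}\int_{(-1,1)\times A'}(e_{12}^2+e_{13}^2)\,dx .
\]
For a unit vector $\nu$ we have $\frac12\sum_\pm|\nu_3\pm\nu_2|=\max\{|\nu_2|,|\nu_3|\}\le1$. Slicing of $BV$ functions therefore gives
\[
\frac12\sum_\pm\int_A\int_JN^{z,\pm}\,dt\,dz\le\frac{\beta Lp}2\,|D\chi|\big((-1,1)\times A'\big).
\]
Since $\kappa\beta^2p^3=12\eps$, these two bounds give
\[
\frac12\sum_\pm\int_A\cE^{z,\pm}\,dz\le\frac{\kappa\beta Lp}{2\eps}F_\eps[u;A'].
\]
This is \eqref{sliceE}, because $|J|=2\beta$ and $k\eps^{2/3}=6\eps/p$.
\end{proof}

\subsection{Lower bounds for prescribed bending}\label{ss:dir}

The first bound requires no boundary condition.

\begin{prop}\label{prop:lb}
Let $\eps_j\to0$ and $E_{\eps_j}[u_j]\le C\eps_j^{2/3}$. Suppose that $\beta_{u_j}\to\beta$ and $e_{23}(u_j)\weak\beta x_1+m(x')$. Then
\[
\liminf_j\eps_j^{-2/3}F_{\eps_j}[u_j;Q]\ge\int_\Omega k(\beta,m(x'))\,dx .
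\]
\end{prop}
\begin{proof}
The case $\beta=0$ is trivial. Replacing $u_j$ by $-u_j$ if necessary, we may assume $\beta>0$. Take open squares $A\Subset A'\subseteq Q$, and let $m_A$ be the mean of $m$ on $A$. Apply Lemma \ref{lem:slice} with the parameters $(\beta,m_A)$ and a fixed $L$. Then apply \eqref{robust} to each slice, with $\rho=1$, dropping the nonnegative term containing $d_\rho$. Integrate over $z\in A$ and let $j\to\infty$.

The integrated mismatch tends to zero by \eqref{sliceM}, since $\Eel[u_j]=O(p^2)$. By weak convergence, the integrated term containing $\Lambda$ tends to
\[
\beta L\int_{-1}^1\Lambda(m_A+\beta x_1)\,dx_1\int_A(m-m_A)\,dz=0 .
\]
Thus \eqref{sliceE} gives
\[
\liminf_j\eps_j^{-2/3}F_{\eps_j}[u_j;A']\ge2k(\beta,m_A)|A|\Big(1-\frac{\delta+C_0L^{-2/3}}{3\kappa|J|}\Big).
\]
Let $L\to\infty$, then $\delta\to0$, and then let $A$ increase to $A'$. Finally, sum over a grid of squares $A'$ and let the mesh tend to zero.
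\end{proof}

The compactness argument of Section \ref{ss:stab} is not uniform as $|J|\to0$. In that limit, however, $q$ is almost constant and a direct estimate suffices.

\begin{prop}\label{prop:small}
Let $\alpha_j\to0$, $\eps_j/\alpha_j^2\to0$ and $u_j\in\mathcal A_{LR}^{\alpha_j}$. Then
\[
\liminf_j\frac{E_{\eps_j}[u_j]}{K(\alpha_j)\eps_j^{2/3}}\ge1 .
\]
\end{prop}
\begin{proof}
We drop the index $j$ and assume $\alpha>0$. Consider any pair on $J=(-\alpha,\alpha)$. Fix $\delta\in(0,1)$ and let $s=\delta\alpha$. For $t,t+s\in J$, let $\psi=\hat w(t+s,\cdot)-\hat w(t,\cdot)$.

On the set where $\chi(t,\cdot)=\chi(t+s,\cdot)$, the slope of $\psi$ is $-s$. On its complement the slope has modulus at least $1$. Each of these two sets consists of at most $n=1+\frac12(N(t)+N(t+s))$ intervals, and $\psi$ may fail to be affine on such an interval only at a common jump point of the two slices. Cutting at these points is the same as inserting intervals of length zero of the other set, and the bound $n$ still holds. If the measures of the two sets are $L_1$ and $L_2$, the inequalities of Jensen and H\"older give
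\[
12\min_c\|\psi-c\|^2\ge\frac{s^2L_1^3+L_2^3}{n^2}\ge\frac{s^2}{(1+s)^2}\,\frac{L^3}{n^2}\ge\frac{s^2}{(1+\delta)^2}\,\frac{3L-n}4,
\]
where the last step uses $s\le\delta$ and $L^3/n^2\ge\max\{0,(3L-n)/4\}$. On the other hand,
\[
\int_{-\alpha}^{\alpha-s}\min_c\|\psi-c\|^2\,dt\le(1+\delta)s^2\int_J\!\int_Iw_t^2+\frac C\delta\cM .
\]
Since $\kappa\ge1/4$, it follows that
\begin{equation}\label{small}
(1+\delta)^3\cE+\frac{C\cM}{\delta^3\alpha^2}\ge(2-\delta)\,\alpha\,\frac{3L-1}4 .
\end{equation}

Now apply Lemma \ref{lem:slice} with $\beta=\alpha$, $m=0$ and $A'=Q$; note that $p\to0$. We may assume that the ratio in the statement is bounded, so that $\Eel[u]\le C\alpha^2p^2$. By \eqref{sliceM} and Lemma \ref{lem:rig}(ii), the integrated mismatch is $O(\alpha^3p)$. Integrate \eqref{small} over $z\in A$ and divide by $3\kappa|J|L=\frac32(1+\alpha^2)\alpha L$. By \eqref{sliceE}, the lower limit in the statement is at least
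\[
\frac{|A|}4\,(1+\delta)^{-3}\Big(1-\frac\delta2\Big)\Big(1-\frac1{3L}\Big).
\]
Let $L\to\infty$ and $\delta\to0$, and let $A$ increase to $Q$.
\end{proof}

\subsection{Neumann boundary data}\label{ss:neu}

\begin{proof}[Proof of Theorem \ref{thm:neu}]
After division by $\eps^{2/3}$, the functional is $\eps^{-2/3}E_\eps[u]+\frac83g\beta_u$. It vanishes at $u=(0,2x_3,0)$. On the zigzag of Proposition \ref{prop:ub}(i) with $\alpha=-\operatorname{sign}g$, it is at most $K(1)-\frac83|g|+o(1)$. Since $K(1)=\frac83g_c$, this proves the upper bound.

By Lemma \ref{lem:rig}(i) the infimum is finite, and almost minimizers satisfy $E_\eps\le C\eps^{2/3}(1+E_\eps^{1/2})$. Hence $E_\eps\le C\eps^{2/3}$. By Lemma \ref{lem:rig}(iii) and Proposition \ref{prop:lb}, every sequence $\eps\to0$ has a subsequence along which $\beta_{u_\eps}\to\beta\in[-1,1]$ and the lower limit of the functional is at least $K(\beta)+\frac83g\beta$. Because $1+\beta^2\ge2|\beta|$, we have $K(\beta)\ge K(1)|\beta|$, with equality only for $|\beta|\in\{0,1\}$. Therefore
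\[
K(\beta)+\tfrac83g\beta\ge\tfrac83|\beta|\,(g_c-|g|)\ge\tfrac83\min\{0,\,g_c-|g|\}.
\]
This proves the lower bound. The cases of equality give the statements on $\beta$.
\end{proof}

\subsection{The structure of almost minimizers}\label{ss:pattern}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Since $-Z(t,y)=Z(-t,y-\frac12)$ a.e., we may assume $\beta>0$. The function $k(\beta,m)$ is strictly increasing in $|m|$. So Lemma \ref{lem:rig} and Proposition \ref{prop:lb} imply
\begin{equation}\label{first}
\chi_j\weak\beta x_1,\qquad\eps_j^{-2/3}F_{\eps_j}[u_j;Q]\to K(\beta),\qquad\|e_{22}(u_j)\|+\|e_{33}(u_j)\|=o(p_j).
\end{equation}

\emph{Step 1: Most diagonal slices are close to zigzags.} Let $A\Subset A''\Subset Q$ be open. Repeat the proof of Proposition \ref{prop:lb} with $m=0$ for the sets $A''\Subset Q$, this time keeping the term containing $d_\rho$. Translating $y$ by $a$ amounts to translating $z$ by $p_ja(\pm1,1)$. We obtain
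\[
c_0\Big(\frac{L-\rho}{2L}\limsup_j\int_Ad_\rho(\chi_j^{z,+})\,dz-4\delta\Big)\le3\kappa|J|\,|Q\setminus A''|+4C_0L^{-2/3}.
\]
Let $L\to\infty$, let $A''$ increase to $Q$, and finally let $\delta\to0$. This shows that
\begin{equation}\label{diag}
\int_Ad_\rho(\chi_j^{z,+})\,dz\to0\qquad\text{for all }\rho\ge1\text{ and all open }A\Subset Q .
\end{equation}

\emph{Step 2: Blow-up.} Suppose that \eqref{pattern} fails. Then, along a subsequence, the minimum in \eqref{pattern} is at least some $\delta>0$ for all $z$ in a set $A_j\subset A$ with $|A_j|\ge\delta$. Put $S_n=(-1,1)\times(-n,n)^2$. For each $n\in\mathbb N$, consider the three functions of $z$
\[
\big|D_\zeta[\chi_j(x_1,z+p_j\zeta)]\big|(S_n),\qquad
\int_{S_n}(e_{22}^2+e_{33}^2)(u_j)(x_1,z+p_j\zeta),\qquad
\int_{(-n,n)^2}d_n(\chi_j^{z+p_j\zeta,+})\,d\zeta .
\]
The integral of the first over $A$ is bounded in $j$, since $p_j|D\chi_j|(\Omega)\le C$. The integrals of the other two tend to zero, by \eqref{first} and \eqref{diag}. By Chebyshev's inequality and a diagonal argument, we can choose $z_j\in A_j$ such that, for every $n$, the first function is bounded at $z_j$ and the other two tend to zero there.

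Consider the functions $\chi_j(x_1,z_j+p_j\zeta)$. The first bound controls their translations in $\zeta$. The third controls their translations in $x_1$, because $t\mapsto Z(t,\cdot)$ is Lipschitz into $L^1_{\rm loc}$. So a subsequence converges in $L^1(S_n)$, for every $n$, to some $\chi_\infty:(-1,1)\times\R^2\to\{\pm1\}$. Moreover, for a.e.\ $a\in\R$ there is $\phi(a)$ such that
\begin{equation}\label{limitdiag}
\chi_\infty(x_1,a+y,y)=Z(\beta x_1,y-\phi(a))\qquad\text{for a.e.\ }(x_1,y)\in(-1,1)\times\R .
\end{equation}

\emph{Step 3: Identification of the limit.} The compatibility condition
\[
2\partial_2\partial_3e_{23}=\partial_3^2e_{22}+\partial_2^2e_{33}
\]
is invariant under the rescaling, so $\partial_2\partial_3\chi_\infty=0$. A sum of a function of $\zeta_2$ and a function of $\zeta_3$ can take only two values only if one of the summands is constant. Hence, for a.e.\ $x_1$, the function $\chi_\infty(x_1,\cdot)$ depends on just one variable.

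If that variable is $\zeta_3$ for a set of $x_1$ of positive measure, then \eqref{limitdiag} forces $\phi(a)$ to be constant modulo $1$. Otherwise it forces $\phi(a)+a$ to be constant modulo $1$. In either case \eqref{limitdiag} gives $\chi_\infty=Z(\beta x_1,\zeta_i-\phi_0)$ for a single $i$ and a single $\phi_0$. This contradicts $z_j\in A_j$.

Finally, suppose that $u_j\in\mathcal A^\beta_{LR}$. Then $\|(u_j)_3-\beta x_1x_2\|=o(p_j)$, by \eqref{first} and \eqref{LR}. In Step 2 we may therefore require in addition that the rescaling of $p_j^{-1}((u_j)_3-\beta x_1x_2)$ tends to zero in each $L^2(S_n)$. The identity in \eqref{LR} then gives $\partial_2\chi_\infty=0$, so that $i=3$.
\end{proof}

\end{document}
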